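\documentclass[letterpaper, 11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\et}{\text{\'et}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Lyubeznik numbers and \'etale cohomology via local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a variety in characteristic $p$ which is close to $F$--rational away from
one point, Blickle and Bondu expressed the Lyubeznik numbers at that point
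through local \'etale cohomology with $\Zp$--coefficients. We give a short proof
which uses only the flatness of Frobenius, textbook commutative algebra and the
Artin--Schreier sequence. Both $\lambda_{0,i}$ and the corresponding \'etale
Betti number are identified with the number of generators of one module of
finite length. The other Lyubeznik numbers are read off from an explicit
injective resolution.
\end{abstract}

\maketitle

\section{Introduction}

Consider a local ring $A=R/I$, where $(R,m)$ is regular of dimension $n$,
contains a field, and has residue field $\kappa$. The Bass numbers
\[
    \lambda_{a,i}(A)=\dim_\kappa \Ext^a_R(\kappa,H^{n-i}_I(R))
\]
depend only on $A$ \cite{Lyu93} and are called its Lyubeznik numbers. The purpose
of this note is an elementary proof of the main theorem of Blickle and Bondu
\cite{BB}. Varieties are understood to be equidimensional, but may be reducible.

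\begin{theorem}[Blickle--Bondu]\label{thm.main}
Let $Y$ be a variety of dimension $d\geq 2$ over a separably closed field $k$ of
characteristic $p>0$.\footnote{The assumption on $k$ is made in a footnote to
\cite[Theorem 1.1]{BB}. The condition $d\geq2$ is tacit in that statement, and
the formula for $\lambda_{d,d}$ fails for curves. Remarks \ref{rem.low} and
\ref{rem.field} treat $d\leq 1$ and arbitrary fields.} Suppose that $Y$ is close
to $F$--rational away from a closed point $x$. Put $A=\Oo_{Y,x}$ and
$h_i=\dim_{\Zp}H^i_{\{x\}}(Y_{\et},\Zp)$. Then
\begin{enumerate}
    \item $\lambda_{0,i}(A)=h_i$ for $1\leq i\leq d-1$;
    \item $\lambda_{a,d}(A)=h_{d+1-a}$ for $2\leq a\leq d-1$, and
    $\lambda_{d,d}(A)=h_1+1$;
    \item $\lambda_{a,i}(A)=0$ in all remaining cases.
\end{enumerate}
\end{theorem}

The definition of \emph{close to $F$--rational} is recalled in Section
\ref{sec.Frat}. This hypothesis serves only to control the support of local
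cohomology, and we obtain Theorem \ref{thm.main} from the following statement.
For subvarieties of smooth varieties it is due to Blickle \cite{Bli}.

\begin{theorem}\label{thm.local}
Let $Y$ be a noetherian scheme of characteristic $p$ and $x$ a closed point with
separably closed residue field. Suppose that $A=\Oo_{Y,x}$ has dimension
$d\geq2$, that $A=R/I$ with $(R,m)$ regular local of characteristic $p$ and
dimension $n$, and that $H^{n-i}_I(R)$ is supported at $m$ for all $i<d$. Then
{\rm(1)--(3)} hold.
\end{theorem}

The model for these results is the theorem of Garc\'{\i}a L\'opez and Sabbah
\cite{GS} on isolated complex singularities. The proof in \cite{BB} and its
simplification in \cite{Bli} combine a spectral sequence with the
Riemann--Hilbert correspondence of Emerton and Kisin \cite{EK} and with
intermediate extensions of perverse sheaves. The more recent treatment of Bass
numbers in \cite{BBLSZ} also uses perverse sheaves.

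Closest to the present note is a second route, sketched in the remark that ends
\cite[Section 3]{BB}, from which we take the idea of passing through the
Frobenius action $F$ on $H^i_m(A)$. There the spectral sequence reduces the
theorem to (1), and both sides of (1) are compared with the \emph{stable part} of
$H^i_m(A)$, a subspace over a coefficient field. One comparison is quoted from
Lyubeznik's theory of $F$--modules \cite[Example 4.8, Proposition 4.10]{Lyu97},
the other from Hartshorne and Speiser \cite[Theorem 2.5]{HaSp}.

Our point is that neither theory is needed if one works with a subquotient in
place of the stable part. Let $V$ be the submodule of $H^i_m(A)$ generated by the
image of a high power of $F$. For $i<d$ it has finite length, and we compute
$r=\dim_\kappa V/mV$ in two ways. A comparison of lengths shows that
$H^{n-i}_I(R)$ is a sum of $r$ copies of the injective hull of $\kappa$. Counting
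the solutions of $v-F(v)=b$ in $V/mV$ shows that $h_i=r$. Each computation takes
a few lines. Nor do we assume the other results on which the earlier proofs rely:
the injectivity theorem of Huneke and Sharp \cite{HuSh}, Hartshorne--Lichtenbaum
vanishing, the uniform nilpotence theorem of \cite{HaSp,Lyu97}, and tight closure
theory.

Section \ref{sec.res} replaces the spectral sequence by an injective resolution.
Section \ref{sec.frob} contains the two computations and the proofs of the
theorems, except that the support condition for close to $F$--rational varieties
is checked in Section \ref{sec.Frat}.

\section{An injective resolution in any characteristic.}\label{sec.res}

Throughout, $(R,m,\kappa)$ is regular local of dimension $n$, the quotient
$A=R/I$ has dimension $d$, and $E$ is the injective hull of $\kappa$. For a module
$L$ and an ideal $J$ we write $L[J]=\{u\in L : Ju=0\}$, so that $L[m]$ is the
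socle of $L$.

\begin{lemma}\label{lem.res}
Suppose that $d\geq1$, that $H^{n-i}_I(R)\cong E^{r_i}$ for $1\leq i\leq d-1$, and
that $H^n_I(R)=0$. Set $r_i=0$ for all other integers $i$. Then
\[
    \lambda_{a,i}(A)=\delta_{a,0}\,r_i\quad(i\neq d),\qquad
    \lambda_{a,d}(A)=r_{d+1-a}+\delta_{a,d},
\]
where $\delta$ is the Kronecker symbol.
\end{lemma}

\begin{proof}
The $j$th term of the minimal injective resolution of $R$ is the sum of the
injective hulls of $R/P$, one for each prime $P$ of height $j$
\cite[Chapter 3]{BH}. The functor $\Gamma_I$ keeps the summands with
$P\supseteq I$, and $I$ has height $n-d$. After a shift we thus get a complex
$(C^\bullet,\partial)$ of injective modules in degrees $0,\dots,d$ with
\[
    H^a(C^\bullet)=H^{n-d+a}_I(R),\qquad C^d=E,\qquad C^a[m]=0\ \text{ for } a<d.
\]
In particular $H^{n-i}_I(R)=0$ unless $0\leq i\leq d$, and the first formula
follows.

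Put $Q^a=E^{r_{d-a}}$. This is $H^a(C^\bullet)$ for $a\geq1$ and zero for
$a\leq0$. As $Q^a$ is injective, for $a\geq 1$ the map sending a cocycle to its
class extends to a map $\pi\colon C^a\to Q^a$. On $C^0$ let $\pi=0$. Define a
complex of injective modules by
\[
    G^a=C^a\oplus Q^{a-1},\qquad (u,v)\longmapsto(\partial u,\pi u).
\]
Its cocycles in degree $a\geq1$ form the module $\partial C^{a-1}\oplus Q^{a-1}$.
They are all coboundaries, since $\pi$ maps the cocycles of $C^{a-1}$ onto
$Q^{a-1}$. Hence $G^\bullet$ is an injective resolution of
$H^0(C^\bullet)=H^{n-d}_I(R)$.

The differential kills the socle of $G^a$: for $a<d$ the socle lies in $Q^{a-1}$,
and for $a\geq d$ we have $G^{a+1}=0$. Therefore
$\lambda_{a,d}(A)=\dim_\kappa G^a[m]=\delta_{a,d}+r_{d+1-a}$.
\end{proof}

\begin{remark}
The formulas are those of \cite[Section 2.1]{BB}. The complex $C^\bullet$ is also
the starting point for the truncation complex of Hellus and Schenzel
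\cite{HeSch}, and $G^\bullet$ is a mapping cone variant of their construction.
\end{remark}

\section{The action of Frobenius.}\label{sec.frob}

\subsection{Frobenius and local duality}
From now on $R$ has characteristic $p$, and $q$ stands for $p^e$. We use two
standard tools.

The first is duality \cite[Chapter 3]{BH}. The functor $D=\Hom_R(-,E)$ is exact
and faithful, preserves length, and is a duality between Artinian modules and
finitely generated modules over the completion $\widehat R$. For a finitely
generated $R$--module $L$, the module $H^i_m(L)$ is Artinian and naturally
isomorphic to $D(\Ext^{n-i}_R(L,R))$.

The second is Kunz's theorem \cite{Kunz} that the Frobenius of a regular ring is
flat. Thus base change $F^{e*}$ along its $e$th power is exact. It takes $R/J$ to
$R/J^{[q]}$, where $J^{[q]}$ is generated by the $q$th powers of the elements of
$J$. Since $L[J]$ is the kernel of the map $L\to L^s$ given by $s$ generators of
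$J$, we have for every module $L$
\begin{equation}\label{eq.ann}
    F^{e*}(L[J])=(F^{e*}L)[J^{[q]}].
\end{equation}

Fix an integer $i$ and put
\[
    M=H^{n-i}_I(R),\qquad H=H^i_m(A).
\]
The $p$th power map of $A$ induces an additive map $F\colon H\to H$ with
$F(c\eta)=c^pF(\eta)$. We write $\gen{X}$ for the $R$--submodule generated by a
subset $X$. The following lemma is well known. Its method goes back to Peskine and
Szpiro \cite{PS} (see also \cite{Lyu06}), and $N_0$ is a root of $M$ in the sense
of \cite{Lyu97}.

\begin{lemma}\label{lem.dual}
The module $M$ is the union of a chain $N_0\subseteq N_1\subseteq\cdots$ of
finitely generated submodules with $N_e\cong F^{e*}N_0$. For large $e$ the
submodule $V=\gen{F^e(H)}$ of $H$ is independent of $e$ and isomorphic to
$D(N_0)$. In particular $V=\gen{F(V)}$, and $M=0$ if and only if $V=0$.
\end{lemma}

\begin{proof}
We have $M=\varinjlim K_e$ with $K_e=\Ext^{n-i}_R(R/I^{[q]},R)$. Let $N_e$ be the
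image of $K_e$ in $M$. By flat base change, $F^{e*}$ takes the system
$K_0\to K_1\to\cdots$ to the system $K_e\to K_{e+1}\to\cdots$. As it preserves
direct limits and images, it takes $N_0$ to $N_e$.

The dual of $K_0\to K_e$ is the natural map $H^i_m(R/I^{[q]})\to H$. Flat base
change identifies its source with $F^{e*}H$. On \v{C}ech complexes the map is then
$c\otimes u\mapsto cu^q$, so its image is $\gen{F^e(H)}$. Since $K_0$ is
noetherian, for large $e$ the kernel of $K_0\to K_e$ equals that of $K_0\to N_0$.
For these $e$ the image of the dual map is therefore the submodule $D(N_0)$ of
$D(K_0)=H$.
\end{proof}

\subsection{Two lemmata and the proofs of the theorems}
In the next two lemmata we assume that $M$ is supported at $m$. Then $N_0$, and
hence $V$, has finite length. We put
\[
    r=\dim_\kappa V/mV.
\]

\begin{lemma}\label{lem.inj}
There is an isomorphism $M\cong E^r$.
\end{lemma}

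\begin{proof}
The socle of $N_0$ is dual to $V/mV$, so it is $\kappa^r$. By \eqref{eq.ann},
\[
    N_e[m^{[q]}]\cong (R/m^{[q]})^r.
\]
The complete intersection $R/m^{[q]}$ has a one-dimensional socle. Thus every
$N_e$ has a socle of dimension $r$, and so does their increasing union $M$. Being
an essential extension of its socle, $M$ embeds in $E^r$. The inclusion
$N_e[m^{[q]}]\subseteq E^r[m^{[q]}]$ is an equality, because both sides have the
length of $(R/m^{[q]})^r$. The union over all $e$ gives $M=E^r$.
\end{proof}

\begin{lemma}\label{lem.fix}
If $\kappa$ is separably closed, then $1-F\colon H\to H$ is surjective and its
kernel has $p^r$ elements.
\end{lemma}

\begin{proof}
The filtration $mV\subseteq V\subseteq H$ is stable under $F$. For large $e$ we
have $F^e(H)\subseteq V$ and $F^e(mV)\subseteq m^{[q]}V=0$. So $F$ is nilpotent,
and $1-F$ is bijective, on both $H/V$ and $mV$. By the snake lemma we may replace
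$H$ by $V/mV\cong\kappa^r$.

Here the classical argument for Lang's theorem applies. We have $F(v)=Bv^{(p)}$,
where $v^{(p)}$ has coordinates $v_1^p,\dots,v_r^p$. The matrix $B$ is invertible
because $V=\gen{F(V)}$. The fibre of $1-F$ over $b\in\kappa^r$ is thus given by
the $r$ equations
\[
    v^{(p)}-B^{-1}(v-b)=0.
\]
Their leading terms are $v_1^p,\dots,v_r^p$, so they define a $\kappa$--algebra of
dimension $p^r$. Their Jacobian matrix is $-B^{-1}$, so this algebra is \'etale,
hence a product of copies of $\kappa$. Every fibre therefore has exactly $p^r$
elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}]
Both lemmata apply for $0\leq i\leq d-1$. Let $r_i$ be the corresponding value of
$r$, so that $H^{n-i}_I(R)\cong E^{r_i}$. Since $d>0$, the ideal $H^0_m(A)$ of $A$
is proper and of finite length, hence nilpotent. For $i=0$ this gives $V=0$, that
is, $H^n_I(R)=0$. Lemma \ref{lem.res} now yields (1)--(3) with $r_i$ in place of
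$h_i$.

It remains to see that $h_i=r_i$ for $1\leq i\leq d-1$. The \'etale and Zariski
cohomology of a quasi-coherent sheaf agree \cite[III.3.7, III.3.8]{Milne}. Applied
to $Y$ and $Y-\{x\}$, this shows that $H^i_{\{x\}}(Y_{\et},\Oo_Y)=H^i_m(A)$,
compatibly with $F$. The Artin--Schreier sequence
\[
    0\to\Zp\to\Oo_Y\xrightarrow{1-F}\Oo_Y\to0
\]
is exact on $Y_{\et}$ \cite[II.2.18]{Milne}, so we get an exact sequence
\[
    H^{i-1}_m(A)\xrightarrow{1-F}H^{i-1}_m(A)\to H^i_{\{x\}}(Y_{\et},\Zp)
    \to H^i_m(A)\xrightarrow{1-F}H^i_m(A).
\]
By Lemma \ref{lem.fix} the first arrow is surjective and the kernel of the last
has $p^{r_i}$ elements. Hence $h_i=r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Embed an affine neighbourhood of $x$ as a closed subvariety of $\mathbb{A}^n_k$,
and let $R$ be the local ring of $\mathbb{A}^n_k$ at $x$. Its residue field is
finite over $k$, hence separably closed. Proposition \ref{prop.supp} below
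provides the support condition, and Theorem \ref{thm.local} applies.
\end{proof}

\begin{remark}\label{rem.low}
If $d\leq1$, the only nonzero Lyubeznik number is $\lambda_{d,d}(A)=1$. For $d=0$
the only nonzero module $H^j_I(R)$ is $H^n_m(R)=E$. For $d=1$ we have $H^n_I(R)=0$
as above, and Lemma \ref{lem.res} applies. Thus the only assertion of Theorem
\ref{thm.main} that can fail for $d\leq 1$ is $\lambda_{1,1}(A)=h_1+1$. It does
fail at a node, where $h_1=1$.
\end{remark}

\begin{remark}\label{rem.field}
Over an arbitrary field $k$ of characteristic $p$, Theorem \ref{thm.main} holds
with $h_i$ computed on $Y_{k'}$ at a point $x'$ above $x$, where $k'$ is a
separable closure of $k$. Indeed, Proposition \ref{prop.supp} is valid over $k$.
The local ring $R'$ of $\mathbb{A}^n_{k'}$ at $x'$ is flat over $R$ with maximal
ideal $mR'$. So passing to $R'$ preserves both the support condition and the
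numbers $\lambda_{a,i}$, and Theorem \ref{thm.local} applies to $(Y_{k'},x')$.
\end{remark}

\section{Close to $F$--rational varieties.}\label{sec.Frat}

We still have to derive the support condition from the hypothesis of Theorem
\ref{thm.main}. Denote by $0^F\subseteq H^i_m(A)$ the submodule of elements that
are killed by some power of $F$.

\begin{definition}[{\cite[Section 4]{BB}}]
The local ring $A$ is \emph{close to $F$--rational} if $\bigoplus_i H^i_m(A)/0^F$
is simple as an $A$--module with an action of $F$. A variety is close to
$F$--rational away from $x$ if its local rings at all closed points $y\neq x$ have
this property.
\end{definition}

All we use is that exactly one summand of such a direct sum is nonzero. In the
next lemma $M$, $H$ and $V$ are as in Lemma \ref{lem.dual}, with no assumption on
$\kappa$ or on the support of $M$.

\begin{lemma}\label{lem.nil}
One has $M=0$ if and only if $H=0^F$.
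\end{lemma}

\begin{proof}
By Lemma \ref{lem.dual} we only have to show that $H=0^F$ implies $V=0$. The map
$\theta\colon F^*V\to V$, $c\otimes v\mapsto cF(v)$, is surjective, and
$F^*V\subseteq H^i_m(R/I^{[p]})$ is Artinian. So $\theta$ is dual to an inclusion
$L\subseteq L'$ of finitely generated $\widehat R$--modules. By the Artin--Rees
lemma there is $t\geq1$ with $L\cap m^{2t}L'\subseteq m^tL$. Every map $L\to E$
that kills $m^tL$ therefore extends to a map $L'\to E$ that kills $m^{2t}L'$. For
$W=V[m^t]$ this is the first inclusion in
\[
    W\subseteq\theta\bigl((F^*V)[m^{2t}]\bigr)\subseteq\theta(F^*W)=\gen{F(W)}.
\]
The second follows from \eqref{eq.ann}, as $(m^t)^{[p]}\subseteq m^{2t}$. By
iteration, $W\subseteq\gen{F^e(W)}$ for all $e$. But $W$ has finite length and
lies in $0^F$, so a single power of $F$ kills it. Hence $W=0$. The Artinian module
$V$ then has zero socle, and so $V=0$.
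\end{proof}

\begin{proposition}\label{prop.supp}
Let $S$ be a polynomial ring in $n$ variables over a field of characteristic $p$.
Let $Y=\Spec S/I$ be a variety of dimension $d$ which is close to $F$--rational
away from a closed point $x$. Then $H^j_I(S)$ is supported at $x$ for all
$j\neq n-d$.
\end{proposition}

\begin{proof}
Let $y\neq x$ be a closed point of $Y$. By the definition and Lemma \ref{lem.nil},
$H^j_I(S)_y$ is nonzero for exactly one $j$. This $j$ is $n-d$, because for the
prime $P$ of a component of $Y$ through $y$ we have
$H^{n-d}_I(S)_P=H^{n-d}_{PS_P}(S_P)\neq0$. So for $j\neq n-d$ the support of
$H^j_I(S)$, which lies in $Y$, contains no closed point other than $x$. It
contains no other point either, since it is stable under specialization and every
non-maximal prime of $S$ lies in infinitely many maximal ideals.
\end{proof}

\begin{remark}
Lemma \ref{lem.nil} is Lyubeznik's vanishing criterion \cite{Lyu06} combined with
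a case of the uniform nilpotence theorem \cite[Proposition 1.11]{HaSp},
\cite[Proposition 4.4]{Lyu97}; see \cite{Sharp} for another proof of the latter.
The idea of playing the Artin--Rees lemma against Frobenius is borrowed from the
study of roots in \cite[Section 3]{Lyu97}.
\end{remark}

\end{document}
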